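# Optimal Control of Continuous-Time Markov Decision Processes is EXP-hard, and Undecidable without a Time Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that deciding whether an action is optimal for time-bounded reachability in a continuous-time Markov decision process is EXP-hard, even if the time bound and the exit rates are 1. The same holds for deciding whether the value of a continuous-time Markov game exceeds 1/2. If the time bound is left open, then it is undecidable whether the optimal policy eventually stops switching. On the positive side, we bound the number of switching points by a single exponential, and we compute $k$ bits of the value in time exponential in the model and polynomial in $k$. It follows that the gap versions of our two hard problems are EXP-complete.

## 1 Introduction

This paper concerns control problems in which the best decision depends on the current state and on the reading of one clock. There are two standard models of this kind. In a *one-clock priced timed game*, the players choose how long to wait. In a *continuous-time Markov decision process* (CTMDP), waiting times are exponentially distributed, and a controller chooses the rates so as to reach a goal before a deadline.

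For priced timed games, Hansen, Ibsen-Jensen, and Miltersen [12] showed that optimal strategies change at most exponentially often. Fearnley, Ibsen-Jensen, and Savani [10] showed that exponentially many changes can be necessary, and that computing the value is PSPACE-hard. Their construction needs both players, since the one-player problem is solvable in polynomial time.

**Time-bounded reachability.** The corresponding questions for CTMDPs are much older. The model goes back to Bellman [4], and in 1968 Miller [15] proved that there is an optimal policy with finitely many *switching points*. Time-bounded reachability has since become the central problem in model checking CTMDPs, and many approximation algorithms have been designed for it, e.g., [1, 8, 9, 11].

Much less is known about exact optimal control. The finiteness proofs [15, 16] give no bound on the number of switching points. Majumdar, Salamati, and Soudjani [14] decide the threshold problem assuming Schanuel's conjecture, by trying each possible number of switching points in turn. To our knowledge, no published result excludes a polynomial-time algorithm for finding the optimal action.

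### 1.1 Our contribution

**Lower bounds.** We show that the Bellman equation of a finite CTMDP can simulate a Turing machine exactly. This has two consequences.

First, basic questions about the optimal policy are undecidable when they range over all time bounds (Theorem 1). These include whether a given action is ever optimal, and whether the policy eventually stops switching.

Second, deciding whether an action is optimal for a given time bound is EXP-hard (Theorem 2). So the problem has no polynomial-time algorithm, unconditionally, although there is only one player. This holds even when the time bound and the exit rates are 1, so that the play makes at most one jump in expectation. For two-player Markov games, comparing the value with $1/2$ is EXP-hard under the same restrictions.

**Upper bounds.** Consider a game with $n$ states, $m$ actions, exit rates at most $\lambda$, and time bound $T$. We show that optimal strategies need at most $\lceil\lambda T\rceil\cdot 2^{O(n^2m)}$ switching points (Theorem 3). This is a quantitative form of Miller's theorem. Both the linear dependence on $\lambda T$ and an exponential dependence on the model are necessary.

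We use this bound to approximate the value to within $2^{-k}$ in time polynomial in $k$ (Theorem 4). Hence both problems of Theorem 2 are EXP-complete under the promise that the compared quantities differ by at least $2^{-k}$, with $k$ given in binary.

The gaps in our hard instances are doubly exponentially small, so the lower bounds do not affect approximation to moderate precision. We also do not show that the *one-player* threshold problem is EXP-hard.

### 1.2 Related work

The closest result is that of Balaji, Kiefer, Novotný, Pérez, and Shirmohammadi [2], who show that finding an optimal action in a *discrete-time* MDP is EXP-complete when the horizon is written in binary. That problem is in P for unary horizons, in contrast to Theorem 2. Majumdar et al. [14] reduce the bounded continuous Skolem problem to the existence of a stationary optimal policy. Our Lemma 1 combines their embedding of linear differential equations with the removal of subtraction in [2].

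Several other ingredients are borrowed. From [10] we take the idea of using a repeatedly folded function to let time run through all bit strings. Tapes are encoded as in Siegelmann and Sontag [18]. Simulating discrete steps in alternating phases of a differential equation is due to Branicky [7]. We use Bennett's history tape [5] and his pebbling strategy [6]. Kawamura [13] also undoes intermediate computations, in his PSPACE-hardness proof for Lipschitz equations whose right-hand side is an arbitrary polynomial-time function.

Sussmann [19] and Shen [17] prove that uniform bounds on the number of switches exist for classes of piecewise smooth and piecewise affine systems. The new point in Theorem 3 is that the bound is explicit and singly exponential, which is what the matching algorithm needs.

## 2 Definitions

**Markov games and CTMDPs.** A *continuous-time Markov game*, as in [11], consists of

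- a set $S$ of $n$ states, each owned by the maximizer or the minimizer, and a set $G\subseteq S$ of goal states;
- a non-empty set $A(s)$ of actions for each state $s$, with $m$ actions in total;
- rational rates $R(s,a,s')\ge0$, written in binary.

While the owner of $s$ selects $a$, the play jumps to $s'$ at rate $R(s,a,s')$. The selection can be changed at any moment. The payoff is the probability of being in $G$ at the deadline. We write $\lambda$ for the largest exit rate $\sum_{s'}R(s,a,s')$.

By a *CTMDP* we mean a game in which the maximizer owns every state and $G$ is a single absorbing state. The payoff is then the probability of reaching the goal by the deadline.

**Values.** Throughout, $t$ denotes the time that *remains*. For $v\in\mathbb R^S$, let
$$Q_{s,a}v=\sum_{s'}R(s,a,s')(v_{s'}-v_s),\qquad F(v)_s=\operatorname*{opt}_{a\in A(s)}Q_{s,a}v,$$
where opt is max or min according to the owner of $s$. It is known [11, 15, 16] that the vector of values is the unique solution of the *Bellman equation*
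$$V'(t)=F(V(t)),\qquad V(0)=\mathbf 1_G, \tag{1}$$
and that it is optimal to select actions that attain the optimum in $F(V(t))$.

**Optimal actions and switching points.** We call such actions *optimal at time $t$*. A *profile* $\mathbf a$ selects one action per state, and $Q_{\mathbf a}$ is the matrix with rows $Q_{s,\mathbf a(s)}$. A profile is optimal at $t$ if all of its actions are. The *number of switching points* on $[0,T]$ is the least $K$ such that $[0,T]$ splits into $K+1$ intervals, on each of which a fixed profile is optimal.

**Decision problems.** We study the following problems, in which all numbers are rational and written in binary.

- **OptimalAction:** given a CTMDP, a state $s$, an action $a$, and a time bound $T$, is $a$ optimal at $s$ at time $T$?
- **Threshold:** given a game, an initial distribution $\nu$, a time bound $T$, and a number $c$, is $\nu\cdot V(T)>c$?

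The *gap versions* also take an integer $k$ in binary. They promise, respectively, that the numbers $Q_{s,a}V(T)$ for $a\in A(s)$ differ pairwise by at least $2^{-k}$, and that $|\nu\cdot V(T)-c|\ge2^{-k}$.

**Notation.** We write $u_+=\max(u,0)$, applied coordinatewise to vectors, and $\operatorname{clamp}(u)=u_+-(u-1)_+$. The norm $\|\cdot\|$ is the maximum norm. A *form* is an affine function $\ell$ with rational coefficients. Its norm $|\ell|$ is the sum of the absolute values of its coefficients, including the constant term.

## 3 Computing with the Bellman equation

This section sets up the tools that are shared by both lower bounds.

**Rectifier systems.** A *rectifier system* is a differential equation
$$x_i'=(\ell_i(x))_+,\qquad x_i(0)=0\qquad(1\le i\le d),$$
where the $\ell_i$ are forms. The right-hand side is Lipschitz, so there is a unique solution on $[0,\infty)$. The *norm* of the system is $\max_i|\ell_i|$. A *signal* is a form evaluated along the solution.

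We will freely add equations $y'=\sum_jc_j(u_j)_+$ with a rational initial value, where the $u_j$ are signals that may involve $y$. This is done by adding one variable per term. Linear terms are also available, since $u=u_+-(-u)_+$.

Rectifier systems can subtract, while the Bellman equation is monotone. We overcome this by storing each variable in two states. The following lemma is proved in Appendix A.

**Lemma 1.** *Given a rectifier system and a rational $\Lambda>0$ that is at least twice its norm, we can construct the following in polynomial time, with $O(d)$ states and exit rate $\Lambda$ at every non-absorbing state.*

1. *A CTMDP in which states $s_1,\dots,s_d$ have two actions $a$ and $b$, all other states have one action, and*
$$Q_{s_i,a}V(t)-Q_{s_i,b}V(t)=e^{-\Lambda t}\,\ell_i(x(t)).$$
2. *A game with initial distributions $\nu_1,\dots,\nu_d$ such that*
$$\nu_i\cdot V(t)=\tfrac12+\tfrac1{2\Lambda}e^{-\Lambda t}\,\ell_i(x(t)).$$

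So it suffices to make the sign of one form $\ell_i$ hard to determine.

**Windows.** We will store a tape in the digits of a real number, so we cannot afford rounding errors. A continuous control signal takes time to change, and what happens during the change is hard to control. The key idea is to subtract a delayed copy, so that these effects cancel exactly.

Fix $\delta>0$. An interval $I$ is a *window of sign* $\sigma\in\{-1,0,1\}$ for a pair of signals $(\alpha,\beta)$ if
$$\int_I\big[(u-\alpha(t))_+-(u-\beta(t))_+\big]\,dt=\sigma\delta u_+\qquad\text{for every constant }u\le1.$$

Windows arise as follows. Let $\theta$ be continuous, and let $b_0,b_1\in\{0,1\}$. Suppose that $\theta=1-b_0$ on $[t_0-\delta,t_0]$ and $\theta=1-b_1$ on $[t_1-\delta,t_1]$. With $f=(u-\theta)_+$ and $u\le1$, we have
$$\int_{t_0}^{t_1}[f(t)-f(t-\delta)]\,dt=\int_{t_1-\delta}^{t_1}f-\int_{t_0-\delta}^{t_0}f=(b_1-b_0)\,\delta u_+. \tag{2}$$
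So $[t_0,t_1]$ is a window of sign $b_1-b_0$ for $(\theta(t),\theta(t-\delta))$, whatever $\theta$ does in between.

**Register programs.** We compute with real registers $r_i$ that have rational initial values. An *instruction* $j$ has a set of target registers and a form $\ell_{j,i}$ for each target $r_i$. None of these forms may mention a target of $j$. Executing $j$ with *multiplier* $c$ adds $c\,(\ell_{j,i}(r))_+$ to each target $r_i$.

Given a pair of signals $(\alpha_j,\beta_j)$ and a rational gain $\gamma_j$ for each instruction, we add the equations
$$r_i'=\sum_{j\text{ targets }r_i}\gamma_j\big[(\ell_{j,i}(r)-\alpha_j)_+-(\ell_{j,i}(r)-\beta_j)_+\big]. \tag{3}$$

**Lemma 2.** *Let $I_1,I_2,\dots$ be intervals in increasing order, with disjoint interiors and no accumulation point. Suppose that $I_k$ is a window of sign $\sigma_k$ for the pair of instruction $j_k$, and that $\alpha_j=\beta_j$ outside the intervals $I_k$ with $j_k=j$.*

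*Consider the run that executes $j_1,j_2,\dots$ with multipliers $\sigma_k\gamma_{j_k}\delta$, and suppose that the forms of each instruction are at most 1 when it is executed. Then the solution of (3) is constant between windows, and at the end of $I_k$ it equals the result of the first $k$ executions.*

*Proof.* Between windows, every bracket in (3) vanishes. During $I_k$, only the brackets of $j_k$ can be non-zero, so only its targets change. Its forms are therefore constant during $I_k$, and the definition of a window gives the claim by induction. ∎

**Turing machines.** A *circuit* is a sequence of gates, each of which is the positive part of a form in the inputs and the earlier gates. Its outputs are forms in the gates. Circuits can compute min, max, and clamp.

Our Turing machines are deterministic and have one binary tape. They keep running after entering a halting state, but never leave that state. The next lemma is standard [5, 18], and we include a proof in Appendix A.

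**Lemma 3.** *Given a Turing machine, we can construct circuits $\Phi$ and $\Psi$ with the following property. The run on any input is encoded by points $y_0,y_1,\dots$ of a unit cube such that $\Phi(y_k)=y_{k+1}$ and $\Psi(y_{k+1})=y_k$. For each control state, one coordinate of $y_k$ is the indicator of that state. The point $y_0$ is rational and can be computed from the input in polynomial time.*

## 4 Undecidability

We reduce from the halting problem. We first write the machine as a register program that runs in a loop, and then build a clock that drives the loop.

**The program.** We use two vectors of registers, $r$ and $\bar r$, with initial values $y_0$ and $0$. There is also a scratch register, initially 0, for each gate of $\Phi$ and $\Psi$. One *round* performs
$$\bar r\mathrel{+}=\Phi(r);\qquad r\mathrel{-}=\Psi(\bar r);\qquad r\mathrel{+}=\bar r;\qquad \bar r\mathrel{-}=r.$$
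This takes $(y_k,0)$ to $(y_{k+1},0)$.

To perform the first assignment, we add the value of each gate to its scratch register in order, add the outputs to $\bar r$, and then subtract the gates in reverse order. The second assignment is handled in the same way. All outputs are non-negative, so a round is a fixed list of $J$ instructions with multipliers $\gamma_j\in\{-1,1\}$.

Since every $y_k$ lies in the unit cube, we can compute a bound on all forms at all stages. We divide the initial values and the constant terms by this bound. Every form is then at most 1 at every stage.

**The clock.** Let $L=3(J+1)$. For an integer $a\in[0,2L]$, consider the oscillator
$$\xi'=v,\qquad v'=(-\xi-L)_+-(\xi-L)_+,\qquad \xi(0)=a-L,\quad v(0)=-1.$$
It moves at unit speed between $-L$ and $L$, and takes time $\pi$ to turn around at each end. Its period is $\Pi=4L+2\pi$.

The signal $\theta_a=(1-v)/2$ equals $\theta(t-a)$ for a fixed $\Pi$-periodic function $\theta$ with values in $[0,1]$. This function is 0 on $[\pi,\Pi/2]$ and 1 on $[\Pi/2+\pi,\Pi]$. We take $\delta=1$ and set
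$$\alpha_j=\theta_{6j}+\theta_0,\qquad\beta_j=\theta_{6j+1}+\theta_0\qquad(1\le j\le J).$$
These two signals agree outside the intervals $[6j,6j+6]+k\Pi/2$, for integers $k\ge0$.

- If $k$ is even, then $\theta_0=0$ on the interval. By (2), it is a window of sign 1.
- If $k$ is odd, then $\theta_0=1$ on the interval. So $\alpha_j,\beta_j\ge1$, and it is a window of sign 0.

By Lemma 2, the system performs one round in each period.

Let $\ell_0$ be the form that gives the coordinate of $r$ for the halting state. If the machine halts, then $\ell_0$ is positive at some time. Otherwise $\ell_0$ is identically zero, because the right-hand side of (3) for this register always vanishes. Indeed, in a window of sign 1 its form has value 0 and $\alpha_j,\beta_j\ge0$, while in a window of sign 0 its form is at most 1 and $\alpha_j,\beta_j\ge1$.

**Stopping the clock.** The oscillators keep switching even if the machine halts, so we add a signal that overrides them. Write the system built so far as $x_i'=(\ell_i(x))_+$ for $1\le i\le d$. Let $C\ge1$ bound the norms of $\ell_0,\dots,\ell_d$. We introduce three variables $x_0,\bar x,\hat x$, put $w=x_0+\bar x$, and replace the system by
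$$x_i'=(\ell_i(x)+w)_+\quad(0\le i\le d),\qquad \bar x'=(3Cw)_+,\qquad \hat x'=(w-1)_+.$$

If the machine does not halt, then the old solution together with $w=0$ solves the new system. The form $w-1$ is always negative, and the form $\xi-L$ of each oscillator takes both signs in every period.

If the machine halts, then $w$ cannot be identically zero, since otherwise $\ell_0$ would make $x_0$ increase. As $w'\ge3Cw$, it follows that $w\to\infty$. Let $X=1+\max_{1\le i\le d}x_i$. Then $|\ell_i(x)|\le CX$ for $0\le i\le d$, and $X'\le CX+w$ almost everywhere. Once $w>0$, we get
$$(X/w)'\le1-2C\,(X/w).$$
Hence $\limsup X/w\le1/(2C)$, and so eventually $CX<w$. Therefore every form of the new system is eventually positive.

We now apply Lemma 1. For questions 2 and 3 below, we use the state and the distribution that belong to the form $w-1$. Each question has a positive answer exactly when the machine halts.

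**Theorem 1.** *The following questions are undecidable.*

1. *Given a CTMDP, is there a profile that is optimal at all sufficiently large times?*
2. *Given a CTMDP, a state, and an action, is the action optimal for some time bound?*
3. *Given a game and an initial distribution, does the value exceed $1/2$ for some time bound?*

## 5 EXP lower bound

**Overview.** We now fit exponentially many steps into one unit of time, using rates of at most 1. There are two obstacles. First, the oscillators are too slow, so we need a different clock. Second, a short window only allows an exponentially small multiplier. Each configuration is therefore stored at a much smaller scale than the previous one, and cannot be used to erase it as in Section 4. We will instead erase each configuration by recomputing it from its predecessor.

**The clock.** The following lemma gives an exponentially fast clock that follows any schedule described by Boolean circuits. The proof, in Appendix B, builds the schedule with a circuit and then replaces each gate by its moving average.

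**Lemma 4.** *Let $b_1,\dots,b_J:\{0,\dots,2^N-1\}\to\{0,1\}$ be given by Boolean circuits, with $b_j(0)=0$, and let $h=2^{-N}$. In polynomial time we can construct a rational $\delta\in(0,1)$ and a rectifier system of norm at most $1/2$, with signals $\alpha_j,\beta_j$ that satisfy the following for all $j$ and $k$.*

1. *On $[(k+\frac12)h,(k+1)h]$, we have $\alpha_j=\beta_j=1-b_j(k)$.*
2. *If $k=0$ or $b_j(k)=b_j(k-1)$, then $\alpha_j=\beta_j$ on $[kh,(k+\frac12)h]$. Otherwise, this interval is a window of sign $b_j(k)-b_j(k-1)$ for $(\alpha_j,\beta_j)$.*

**A homogeneous iteration.** Fix a Turing machine that decides an EXP-complete language in exponential time, with accepting and rejecting halting states. Take $\Phi$ from Lemma 3.

We write $\Phi$ as a composition of $D$ layers $v\mapsto(W_lv)_+$, where $D$ is a power of two and each $W_l$ is a rational matrix. To do so, we carry along a coordinate with value 1, and copy inputs and gates forward until they are needed. This is possible because they are non-negative. The last layer outputs $(1,\Phi(y))$.

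Let $W$ be the block-cyclic matrix formed from the $W_l$. Let $u_0$ have $\rho\cdot(1,y_0)$ in its first block and zeros elsewhere, and define
$$u_{k+1}=(Wu_k)_+.$$
Then the first block of $u_{kD}$ is $\rho\cdot(1,y_k)$. We choose the constant $\rho>0$ so that all entries of all $u_k$ lie in $[0,1]$. We also choose $p\ge1$, polynomial in the length of the input, so that $2^p/D$ is an integer that exceeds the running time.

**Pebbling.** We compute $u_{2^p}$ by Bennett's strategy [6]. Pebbles are placed on the positions $1,\dots,2^p$, and position 0 always counts as pebbled. For a multiple $a$ of $2^i$, the procedure $\mathrm{Flip}(a,i)$ is defined as follows.

- If $i=0$, toggle the pebble on position $a+1$.
- Otherwise, call $\mathrm{Flip}(a,i-1)$, then $\mathrm{Flip}(a+2^{i-1},i-1)$, and then $\mathrm{Flip}(a,i-1)$.

Suppose that $a$ is pebbled and that no position strictly between $a$ and $a+2^i$ is. By induction, the net effect of the call is to toggle $a+2^i$, and a position is only toggled while its predecessor is pebbled. We run $\mathrm{Flip}(0,p)$, which makes $3^p$ toggles.

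Just before and just after each toggle, every pebbled position other than 0 is either $2^p$ or the midpoint $a+2^{i-1}$ of a call in progress. These positions have distinct 2-adic valuations. In particular, at most one of them is odd.

The pebbled set after $k$ toggles can be computed in polynomial time. We descend the recursion along the ternary digits of $k$, and toggle the right endpoint of each completed call.

**The program.** We use blocks of registers $E_1,\dots,E_p$ and $O_0,\dots,O_p$, each with the dimension of $u_0$ and initially zero. There is one instruction for each block.

| Block | Positions stored in it | Forms of its instruction |
|---|---|---|
| $E_v$ | positions of valuation $v$ | $W(O_0+\dots+O_p)$ |
| $O_v$, $v\ge1$ | positions $k$ such that $k-1$ has valuation $v$ | $WE_v$ |
| $O_0$ | position 1 | $Wu_0$ |

Fix $c\in(0,1]$. To place or remove a pebble, we execute the instruction of its block with multiplier $c$ or $-c$, respectively. We claim that the block of each pebbled position $k\ge1$ holds $c^ku_k$, and that all other blocks are zero.

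Indeed, two pebbled positions never share a block, and at most one block $O_v$ is in use. So when position $k$ is toggled, the forms evaluate to $c^{k-1}Wu_{k-1}$. Their values are at most 1, and the instruction adds or subtracts exactly $c^ku_k$. This proves the claim by induction.

**EXP-hardness.** Let $N=2p$, and let $b_j(k)$ indicate whether block $j$ is in use after $\min(k,3^p)$ toggles. We apply Lemma 4, and add the equations (3) with a common gain $\gamma\in(0,1]$.

Each register is the difference of two variables, whose forms are $\gamma(\ell_{j,i}-\alpha_j)$ and $\gamma(\ell_{j,i}-\beta_j)$. The norms of $\ell_{j,i}-\alpha_j$ and $\ell_{j,i}-\beta_j$ do not depend on $\gamma$. So we can choose $\gamma$, with polynomially many bits, such that the system still has norm at most $1/2$. By Lemma 2 with $c=\gamma\delta$, at time 1 we have
$$E_p=c^{2^p}u_{2^p}.$$

Let $z$ be the accepting coordinate of $E_p$ minus the rejecting coordinate. Then $z(1)=\pm\rho c^{2^p}$, and the sign is positive exactly when the machine accepts. We add one more variable with form $z/8$, and apply Lemma 1 with $\Lambda=1$. The resulting gaps are at least $2^{-k}$, for an integer $k$ with polynomially many bits that we can compute. This gives the following theorem.

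**Theorem 2.** *OptimalAction is EXP-hard, even if $\lambda=T=1$. Threshold is EXP-hard, even if $\lambda=T=1$ and the threshold is $1/2$. Both statements also hold for the gap versions.*

## 6 Properties of our hard instances

**Actions and ties.** Every state has at most two actions. In Theorem 2 the preferred action is strictly better, and by continuity it remains so on an interval of time. The result therefore does not depend on how ties or null sets are treated. The games from Lemma 1 use goal states that are not absorbing, as is allowed in [11], while the CTMDPs have one absorbing goal.

**Switching points.** Apply Lemma 4 to $b(k)=k\bmod2$, and add a variable whose form is a small positive multiple of $\alpha-1/2$. The construction in Appendix B then has $O(N^2)$ variables. This gives CTMDPs with $\lambda=T=1$ and $2^{\Omega(\sqrt n)}$ switching points. A single oscillator from Section 4 gives a fixed CTMDP with $\Omega(T)$ switching points.

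## 7 Upper bounds

The results of this section hold for all games. By rescaling time, we may assume that $\lambda=1$. Then $\|Q_{\mathbf a}\|\le2$ for every profile, and $F$ is 2-Lipschitz.

**The number of switching points.** The difficulty is that each switch perturbs the values, and so can cause further switches. The perturbation, however, is no larger than the differences between the actions. The next lemma, proved in Appendix C, shows that in this situation one of the differences has a constant sign on each of a bounded number of intervals.

**Lemma 5.** *Let $Q$ be an $n\times n$ matrix with $\|Q\|\le2$, and let $B$ be a matrix with $n$ columns, at least one row, and $\|B\|\le4$. Let $V$ be continuously differentiable on a closed interval of length at most 1, and suppose that*
$$\|V'(t)-QV(t)\|\le\|BV(t)\|$$
*throughout. Then the interval splits into $2^{O(n^2)}$ intervals, on each of which some coordinate of $BV$ is everywhere non-negative or everywhere non-positive.*

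We use the lemma to eliminate actions one at a time. Consider an interval of length at most 1, together with sets $C(s)\subseteq A(s)$ that contain an optimal action at every time in the interval. Initially, $C(s)=A(s)$.

Suppose that some $C(s)$ has more than one element. Pick a profile $\mathbf a$ from these sets. Let $B$ have the rows $Q_{s,a}-Q_{s,\mathbf a(s)}$, for all $s$ and all $a\in C(s)\setminus\{\mathbf a(s)\}$. By (1), each coordinate of $V'-Q_{\mathbf a}V$ is either zero or a coordinate of $BV$. So Lemma 5 applies with $Q=Q_{\mathbf a}$.

On each resulting interval, one action in some $C(s)$ is always at least as good as another, and we delete the latter. After $m-n$ levels of this recursion, a single profile remains on each interval. We obtain the following theorem.

**Theorem 3.** *Every game has at most $\lceil\lambda T\rceil\cdot2^{O(n^2m)}$ switching points on $[0,T]$.*

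**Computing the value.** Between switching points, the Bellman equation is linear, so it can be solved to high precision by Taylor expansion. The algorithm repeatedly takes the longest step on which some fixed profile is almost optimal. We show in Appendix D that it needs at most two steps for each interval from Theorem 3.

**Theorem 4.** *Given a game of bit size $M$ (including $T$) and an integer $k\ge0$, we can compute $V(T)$ to within $2^{-k}$ in time $2^{O(n^2m)}\cdot\operatorname{poly}(M,\lambda T,k)$.*

This running time is exponential when $T$ and $k$ are written in binary. Together with Theorem 2, this settles the gap problems.

**Corollary 5.** *The gap versions of OptimalAction and Threshold are EXP-complete.*

## 8 Open questions

The main remaining question is whether the exact problems are decidable without Schanuel's conjecture. By Theorem 4, a doubly exponential lower bound on all non-zero gaps would place them in EXP.

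We also leave the following questions open.

- *The one-player threshold problem.* Our CTMDPs store the answer in the difference between two values. Is it EXP-hard to compare a single value with a rational number?
- *The exact exponent.* For $\lambda T=1$, our bounds on the number of switching points are $2^{\Omega(\sqrt n)}$ and $2^{O(n^2m)}$.
- *Restricted models.* Does Theorem 2 hold if the rates come from a fixed finite set, or if an action must be chosen on entering a state and cannot be revised?

## A Encoding rectifier systems and Turing machines

### Proof of Lemma 1

**The CTMDP.** The states are the goal $g$, a state $o$, and states $s_i,s_i'$ for each variable. Put $Y_s=e^{\Lambda t}(1-V_s)$. Then $Y_g=0$, and $Y_s(0)=1$ for $s\ne g$. If every action at $s$ has exit rate $\Lambda$, counting self-loops, then
$$Q_{s,a}V=e^{-\Lambda t}\Big(\Lambda Y_s-\sum_{s'}R(s,a,s')Y_{s'}\Big),\qquad Y_s'=\min_a\sum_{s'}R(s,a,s')Y_{s'}. \tag{4}$$
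We can therefore specify an action by a non-negative linear combination of the $Y_s$ whose coefficients sum to at most $\Lambda$. The unused rate leads to $g$.

The state $o$ has the single action 0, so $Y_o=1$. In $\ell_i$, replace each $x_j$ by $Y_{s_j'}-Y_{s_j}$, and multiply the constant term by $Y_o$. Collecting positive and negative terms gives $\ell_i^+-\ell_i^-$, where each part is a non-negative combination with coefficient sum at most $|\ell_i|$.

The state $s_i'$ has the single action $\ell_i^+$. The state $s_i$ has the actions $a=\ell_i^-$ and $b=\ell_i^+$. By (4),
$$(Y_{s_i'}-Y_{s_i})'=\ell_i^+-\min(\ell_i^+,\ell_i^-)=(\ell_i^+-\ell_i^-)_+.$$
These differences start at 0, so by uniqueness they equal the $x_i$. The first identity in (4) now gives the claim.

**The game.** This time, put $Y_s=e^{\Lambda t}(2V_s-1)$. Then $Y_s(0)$ is $1$ on goal states and $-1$ elsewhere. At a state with exit rate $\Lambda$, we have $Y_s'=\operatorname{opt}_a\sum_{s'}R(s,a,s')Y_{s'}$.

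We use one absorbing goal state and one absorbing non-goal state. Unused rate is split equally between them, and so contributes zero. A goal state and a non-goal state, each with the single action 0, provide the constants $1$ and $-1$.

For each variable, there is a maximizer state $s_i\in G$ and a minimizer state $s_i'\notin G$. We will have $Y_{s_i}=1+x_i$ and $Y_{s_i'}=-1-x_i$. Every form $\ell$ is a non-negative combination $\langle\ell\rangle$ of these functions and the constants $\pm1$, with coefficient sum at most $2|\ell|$.

Give $s_i$ the actions $0$ and $\langle\ell_i\rangle$, and give $s_i'$ the actions $0$ and $\langle-\ell_i\rangle$. The intended functions then satisfy the equations and the initial conditions, so they are the solution. Finally, let $\nu_i$ be the vector of rates of the action $\langle\ell_i\rangle$, divided by $\Lambda$. ∎

### Proof of Lemma 3

We store the state indicators, the two halves of the tape, and a history coordinate that starts at 0. A half-tape $w_1w_2\dots$, read outwards from the head, is stored as $y=\sum_i2w_i3^{-i}$. Its first symbol is $\operatorname{clamp}(3y-1)$. Popping a symbol $w$ is the map $y\mapsto3y-2w$, and pushing it is $y\mapsto(y+2w)/3$.

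A *case* consists of a control state and the first symbols of both halves. Number the cases $e=0,\dots,E-1$. In case $e$, we update the history by $y\mapsto(y+2e)/(2E)$. The whole step is then an invertible affine map $f_e$, which acts on the state indicators by a translation.

A circuit computes the indicator $\chi_e$ of the current case. A circuit also computes the indicator $\bar\chi_e$ of the previous case, because the history lies in one of the disjoint closed intervals $[\frac{2e}{2E},\frac{2e+1}{2E}]$. Let $C$ bound all coordinates of all $f_e$ and $f_e^{-1}$ on the cube. We take
$$\Phi=\sum_e\big(f_e-C(1-\chi_e)\big)_+,\qquad\Psi=\sum_e\big(f_e^{-1}-C(1-\bar\chi_e)\big)_+.\qquad∎$$

## B The fast clock

We prove Lemma 4 in three steps.

**Step 1: a circuit for the schedule.** Let $y_0=\operatorname{clamp}(t)$, and for $1\le i\le N$ put
$$d_i=\operatorname{clamp}\big(\tfrac12+2^{N+2}(y_{i-1}-\tfrac12)\big),\qquad y_i=2y_{i-1}-d_i.$$
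Suppose that $y_0$ is at distance at least $h/8$ from $h\mathbb Z$. By induction, $|y_{i-1}-\frac12|\ge h/8$, and $d_i$ is the $i$-th binary digit of $y_0$.

Applying the fold $y\mapsto1-|2y-1|$ to $y_0$ a total of $N+1$ times gives $2\Delta$, where $\Delta=\operatorname{dist}(y_0,h\mathbb Z)/h$. The function $\operatorname{clamp}(16\Delta-2)$ is 0 when $\Delta\le1/8$, and 1 when $\Delta\ge3/16$.

Evaluate the Boolean circuit for $b_j$ on $d_1,\dots,d_N$ using min, max, and $u\mapsto1-u$. The result always lies in $[0,1]$. Let $P_j(t)$ be the minimum of this result and $\operatorname{clamp}(16\Delta-2)$, and put
$$H_j(t)=\max\big(P_j(t),\,P_j(t-h/2)\big).$$

Measure time in units of $h$. Then $H_j$ is a maximum of contributions, one for each $k$ with $b_j(k)=1$. The contribution of $k$ equals 1 on $[k+\frac3{16},k+\frac{21}{16}]$, and vanishes outside $(k+\frac18,k+\frac{11}8)$. Since $b_j(0)=0$, we get the following.

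- $H_j=0$ on $(-\infty,\frac98]$.
- $H_j=b_j(k)$ on $[k+\frac38,k+\frac98]$.
- If $b_j(k-1)=b_j(k)$, then $H_j=b_j(k)$ also on $[k+\frac18,k+\frac38]$.

As $H_j(t)=H_j(t_+)$, all of these functions are computed by one circuit of polynomial size. Its gates are $g_0=t_+$ and $g_k=(\varphi_k(g_0,\dots,g_{k-1}))_+$ for $1\le k\le D$, where the $\varphi_k$ are forms. We include the gates $H_j$, $(3H_j-1)_+$, and $(3H_j-2)_+$.

**Step 2: smoothing.** Let $(\mathcal Af)(t)=\frac1\delta\int_{t-\delta}^tf$. Define functions on $\mathbb R$ by
$$\tilde g_0=\mathcal A[t_+],\qquad\tilde g_k=\mathcal A\big[(\varphi_k(\tilde g_0,\dots,\tilde g_{k-1}))_+\big].$$

Let $C\ge1$ bound the norms of the $\varphi_k$. Then $g_k$ is $C^k$-Lipschitz, so the errors $\epsilon_k=\sup|\tilde g_k-g_k|$ satisfy $\epsilon_0\le\delta$ and $\epsilon_k\le C\max_{i<k}\epsilon_i+C^k\delta$. Hence $\epsilon_k\le(k+1)C^k\delta$. We choose $\delta\le h/16$, with polynomially many bits, so that every error is at most $1/3$.

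By linearity of $\mathcal A$, the function
$$\theta_j=1-\mathcal A[\operatorname{clamp}(3\tilde H_j-1)]$$
is a form in two smoothed gates. If $H_j$ is constantly 0 or constantly 1 on $[t-\delta,t]$, then the clamp removes the error, and $\theta_j(t)=1-H_j(t)$ exactly.

Since $2\delta\le h/8$, it follows that $\theta_j=1-b_j(k)$ on $[(k+\frac12)h-\delta,(k+1)h]$. If $k=0$ or $b_j(k-1)=b_j(k)$, then this holds on all of $[kh-\delta,(k+1)h]$. By (2), the functions $\alpha_j(t)=\theta_j(t)$ and $\beta_j(t)=\theta_j(t-\delta)$ have the required properties.

**Step 3: the rectifier system.** The function $t$ is a signal. We add a signal $\tilde g_k(t-i\delta)$ for each $0\le k\le D$ and $0\le i\le D+1-k$, using
$$(\mathcal Af)'(t)=\big(f(t)-f(t-\delta)\big)/\delta.$$
The derivative of each such signal is a combination of two positive parts of forms. These forms involve only $t$ and earlier gates, delayed by $i\delta$ or $(i+1)\delta$, and all of those are on our list.

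For $t\le0$, each $\tilde g_k$ is the constant $g_k(0)$. So the initial values are rational and can be computed in polynomial time. The system has $O(D^2)$ variables, and $\alpha_j$ and $\beta_j$ are among its signals.

Finally, the variables can be ordered so that $\ell_i$ mentions only $x_1,\dots,x_{i-1}$. Let $C'\ge1$ bound the norm of the system. Replacing each $x_i$ by $x_i/(2C')^i$ gives a system of norm at most $1/2$ with the same signals. ∎

## C Bounding the number of sign changes

We prove Lemma 5. Let $\omega=8\cdot9^n$, and change the time variable to $\tau=\omega t$. Primes now denote derivatives with respect to $\tau$. Define
$$z_j=\omega^{-j}BQ^jV,\qquad Z_j=(z_0,\dots,z_j).$$
The hypothesis gives
$$\|z_j'-z_{j+1}\|\le4\cdot2^j\,\omega^{-j-1}\|z_0\|\le\tfrac4\omega\|z_0\|. \tag{5}$$
In particular, $\|Z_j'\|\le2\|Z_{j+1}\|$.

The eigenvalues of $Q$ have modulus at most 2. So the absolute values of the coefficients of its characteristic polynomial sum to at most $3^n$. By the Cayley–Hamilton theorem, $\|z_n\|\le(3^n/\omega)\|Z_{n-1}\|\le\|Z_{n-1}\|$. Hence
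$$\|Z_{n-1}'\|\le2\|Z_{n-1}\|. \tag{6}$$

Call an interval *$(j,K)$-good* if there is a function $f$, which is a coordinate of $Z_j$ or the negative of one, such that $\|Z_j\|\le Kf$ throughout the interval. It suffices to split our interval into $(0,K)$-good ones, because $z_0=BV$. We use the following observation.

$(*)$ If an interval contains a point $\tau_0$ such that $\|Z_j-Z_j(\tau_0)\|\le\frac13\|Z_j(\tau_0)\|$ throughout, then it is $(j,2)$-good.

To see this, take a coordinate of largest absolute value at $\tau_0$, with the sign that makes it non-negative.

**The base case.** Our interval has length at most $\omega$. Split it into $8\omega$ intervals of length at most $1/8$. By (6) and Grönwall's inequality, and since $e^{1/4}-1<1/3$, each of them satisfies $(*)$ for $j=n-1$.

**The induction step.** We show that a $(j+1,K)$-good interval with $2\le K\le9^n$ splits into at most $26K$ intervals that are $(j,9K)$-good.

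Let $f$ be the witness. If $f$ comes from $Z_j$, there is nothing to prove. Otherwise it comes from $z_{j+1}$, and we let $g$ be the corresponding coordinate of $z_j$, with the same sign. By (5),
$$g'\ge f-\tfrac{4K}\omega f\ge\tfrac12f\ge0,\qquad\|Z_j'\|\le2Kf\le4Kg'.$$
So $g$ is non-decreasing, and any two points of the interval satisfy
$$\|Z_j(\tau_1)-Z_j(\tau_2)\|\le4K\,|g(\tau_1)-g(\tau_2)|. \tag{7}$$

Let $\mu$ be the minimum of $\|Z_j\|$ on the interval. At a point where this minimum is attained, we have $|g|\le\mu$. Wherever $|g|\ge\mu$, comparing with that point in (7) gives
$$\|Z_j\|\le\mu+4K(|g|+\mu)\le9K|g|.$$
So the two intervals $\{g\ge\mu\}$ and $\{g\le-\mu\}$ are $(j,9K)$-good. If $\mu=0$, they cover everything.

If $\mu>0$, split $\{|g|\le\mu\}$ into at most $24K$ intervals, on each of which $g$ varies by at most $\mu/(12K)$. By (7), $Z_j$ varies by at most $\mu/3$ on each of them, so $(*)$ applies. In total we have used at most $24K+2\le26K$ intervals.

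**Conclusion.** We start from $K=2$ and apply the step $n-1$ times, so $K$ never exceeds $9^n$. The number of intervals is at most $8\omega\,(26\cdot9^n)^{n-1}=2^{O(n^2)}$. ∎

## D The algorithm

We prove Theorem 4, with $\lambda=1$. Split $[0,T]$ into $w=\lceil64T\rceil$ stages of equal length $L\le1/64$. Given an approximation to $V$ with error at most $\epsilon\le1$ at the start of a stage, we will compute one with error at most $2\epsilon$ at its end. Starting from $\epsilon=2^{-k-w}$ then gives the required precision.

**One stage.** Choose a grid size $\Delta_0\le\epsilon/2$ of the form $L/2^i$, with $i$ minimal. The algorithm maintains a grid point $t$ and a rational vector $x$.

For each profile $\mathbf a$, compute a Taylor polynomial $U_{\mathbf a}(\tau)$ of $e^{Q_{\mathbf a}\tau}x$ that approximates this function and its derivative to within $\epsilon$ on $[0,L]$. Degree $O(1+\log(1/\epsilon))$ suffices. Say that $\mathbf a$ *allows* a step $\Delta$ if
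$$\|U_{\mathbf a}'(\tau)-F(U_{\mathbf a}(\tau))\|\le16\epsilon\qquad\text{for all }\tau\in[0,\Delta].$$
This is a universally quantified Boolean combination of $O(m)$ polynomial inequalities in one variable, so it can be decided in polynomial time [3].

By binary search for each profile, find the largest allowed multiple $\Delta$ of $\Delta_0$ that stays within the stage. Replace $t$ by $t+\Delta$. Replace $x$ by $U_{\mathbf a}(\Delta)$, rounded to a dyadic vector with error at most $\epsilon\Delta_0/(4L)$. Repeat until the stage ends.

**The error.** There are at most $L/\Delta_0$ steps, so the rounding errors sum to at most $\epsilon/4$. Since $F$ is 2-Lipschitz, Grönwall's inequality bounds the error at all times during the stage by
$$(\epsilon+16\epsilon L+\epsilon/4)\,e^{2L}<2\epsilon.$$

**The number of steps.** Let $\mathbf a$ be optimal at $t$, and put $U^*(\tau)=e^{Q_{\mathbf a}\tau}V(t)$. The matrix $e^{Q_{\mathbf a}\tau}$ is stochastic, so $\|U_{\mathbf a}-U^*\|\le3\epsilon$ and $\|U_{\mathbf a}'-(U^*)'\|\le5\epsilon$. Hence
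$$\|U_{\mathbf a}'-F(U_{\mathbf a})\|\le11\epsilon+\|Q_{\mathbf a}U^*-F(U^*)\|.$$

The last term vanishes at $\tau=0$, and is at most $4\|U^*(\tau)-V(t)\|\le8\tau$. So the step $\Delta_0$ is always allowed. Moreover, if $\mathbf a$ is optimal on all of $[t,t^*]$, then $U^*(\tau)=V(t+\tau)$ there and the last term is zero. So every step that ends by time $t^*$ is allowed.

Thus one step brings the algorithm to within less than $\Delta_0$ of $t^*$, and a second step takes it past $t^*$, unless the stage ends first. By Theorem 3, each stage needs $2^{O(n^2m)}$ steps. Each step examines at most $2^m$ profiles, and all numbers have $\operatorname{poly}(M,T,k)$ bits. This gives the stated running time. ∎
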